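\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Reducible fibers in Lefschetz fibrations over $S^2$]{On the number of
  reducible fibers in Lefschetz fibrations over the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that for every $g\ge 3$ there is a constant $C$ such that, whenever
$s\le 2n-C$, some genus-$g$ Lefschetz fibration over the sphere has $n$
irreducible and $s$ reducible singular fibers, the latter of arbitrarily
prescribed types. The signature can also be prescribed in a large range. As an
application, we show that every inequality of Moriwaki's form which holds for
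Lefschetz fibrations follows from two explicit ones. The supremum of $s/n$
lies between $2$ and $5$; its exact value is not determined here.
\end{abstract}

\maketitle

\section{introduction}

Through the work of Donaldson and Gompf, many questions about symplectic
$4$-manifolds become questions about Lefschetz fibrations $f\colon X\to S^2$.
The most basic of these asks which numerical invariants can occur. Suppose
that the fiber of $f$ has genus $g$. Let $n$ be the number of irreducible
singular fibers, and for $1\le h\le g/2$ let $s_h$ be the number of reducible
fibers of type $h$, that is, with components of genus $h$ and $g-h$. We write
$s=\sum_h s_h$ and
\[
\chi_f=\tfrac14\bigl(\sigma(X)+n+s\bigr),\qquad K_f^2=3\sigma(X)+2(n+s),
\]
so that $12\chi_f=K_f^2+n+s$. The quotient $K_f^2/\chi_f$ is the slope of $f$.
(Throughout, Lefschetz fibrations are relatively minimal and have at least one
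singular fiber, and each singular fiber has a single node.)

Smith \cite{Smith} showed that $n>0$. Ozbagci \cite{Ozbagci} proved that
$\sigma(X)\le n-s$, which can be written as
\begin{equation}\label{eq:Ozbagci}
2\chi_f\le n, \qquad\text{or equivalently}\qquad K_f^2+s\le 10\chi_f .
\end{equation}
Since $K_f^2>0$ for $g\ge2$ \cite{Stipsicz}, it follows that $s\le 5n$; see
also \cite{BK}. Therefore
\[
R(g)=\sup\{\, s/n \mid \text{genus-}g\text{ Lefschetz fibrations over }S^2\,\}
\]
is at most $5$. Much more is true if $f$ is holomorphic: Moriwaki
\cite{Moriwaki} proved that in this case
\begin{equation}\label{eq:Moriwaki}
(8g+4)\chi_f\ \ge\ gn+\sum_h 4h(g-h)s_h ,
\end{equation}
and Endo \cite{Endo} showed that equality holds for all hyperelliptic
Lefschetz fibrations. In both cases \eqref{eq:Ozbagci} gives
$\sum_h 4h(g-h)s_h\le(3g+2)n$. In particular $s\le n$ for $g\ge6$
(cf.\ \cite{Gurtas}), and reducible fibers of large type are rare.

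Monden \cite{Monden} found Lefschetz fibrations of slope less than $4-4/g$,
answering a question of Hain; these violate \eqref{eq:Moriwaki}. \c{C}engel
and Korkmaz \cite{CK} obtained slopes arbitrarily close to $2$, and Altun\"oz
and \c{C}engel \cite{AC} realized the rational slopes between $2$ and $8$ in
large genus. These results leave open whether some form of
\eqref{eq:Moriwaki} still restricts the reducible fibers. A genus-$2$
fibration of Xiao has $(n,s)=(6,7)$ (see \cite{BH2}), but we know of no
earlier example with $s>n$ and $g\ge3$.

In this paper we show that in every genus the reducible fibers can be almost
twice as many as the irreducible ones, and that their types play no role.

\begin{theorem}\label{Theorem:Types}
For each $g\ge3$ there is a constant $C$ with the following property. If
$n,s_1,\dots,s_{\lfloor g/2\rfloor}$ are nonnegative integers with
\[
s_1+\dots+s_{\lfloor g/2\rfloor}\le 2n-C,
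\]
then there is a genus-$g$ Lefschetz fibration over $S^2$ with exactly $n$
irreducible singular fibers and $s_h$ reducible fibers of type $h$ for each
$h$. Its total space can be chosen to be simply connected and minimal.
\end{theorem}

The construction also controls the signature. Let $\mu_3=7$, and let
$\mu_g=15/2$ for $g\ge4$.

\begin{theorem}\label{Theorem:Geography}
For each $g\ge3$ there is a constant $C$ with the following property. Let
$\chi$, $K$ and $s_1,\dots,s_{\lfloor g/2\rfloor}\ge0$ be integers, let
$s=\sum_h s_h$, and suppose that
\[
2\chi+s+C\le K\le \mu_g\chi-C \qquad\text{and}\qquad K+s\le 10\chi-C .
\]
Then there is a genus-$g$ Lefschetz fibration over $S^2$ with $\chi_f=\chi$,
$K_f^2=K$ and $s_h$ reducible fibers of type $h$ for each $h$. Its total space
can be chosen to be simply connected and minimal.
\end{theorem}

By \eqref{eq:Ozbagci}, the last hypothesis is necessary up to the constant
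$C$. The first one also has a geometric meaning. A Lefschetz fibration defines
a homology class in the moduli space $\overline{M}_g$ of stable curves, on
which the standard classes $\lambda,\delta_0,\delta_h$ take the values
$\chi_f,n,s_h$ \cite{Smith}. Gibney, Keel and Morrison \cite{GKM} proved that
$10\lambda-\delta_0-2\sum_{h\ge1}\delta_h$ is nef, and this class is
nonnegative on the fibration exactly when
\begin{equation}\label{eq:Nef}
n+2s\le10\chi_f, \qquad\text{or equivalently}\qquad 2\chi_f+s\le K_f^2 .
\end{equation}
With this in mind we obtain:

\begin{corollary}\label{Corollary:R}
Let $g\ge3$.
\begin{itemize}
\item[(1)] $2\le R(g)\le5$. The lower bound persists if all reducible fibers
  are required to have one given type.
\item[(2)] Suppose that $b_0,\dots,b_{\lfloor g/2\rfloor}\ge0$ and that
  $a\chi_f\ge b_0n+\sum_h b_hs_h$ for all genus-$g$ Lefschetz fibrations over
  $S^2$. Then this inequality is a nonnegative linear combination of
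  \eqref{eq:Ozbagci}, \eqref{eq:Nef}, $\chi_f\ge0$ and $s_h\ge0$.
\item[(3)] Let $\gamma\in H_2(\overline{M}_g;\mathbb{Q})$ lie in the interior
  of the cone of curves. Suppose that $\delta_h(\gamma)\ge0$ for $h\ge1$, that
  $\delta_0(\gamma)>2\lambda(\gamma)$, and that its slope
  $12-\sum_{h\ge0}\delta_h(\gamma)/\lambda(\gamma)$ is less than $\mu_g$. Then
  a positive multiple of $\gamma$ is the class of a Lefschetz fibration over
  $S^2$.
\end{itemize}
\end{corollary}

\begin{remark}\label{Remark:Open}
We do not determine $R(g)$, and we do not know whether \eqref{eq:Nef} holds
for every Lefschetz fibration. If it does, then \eqref{eq:Ozbagci} gives
$s\le2n$. In that case $R(g)=2$, and Theorem~\ref{Theorem:Geography} describes
all possible invariants of slope less than $\mu_g$, up to a strip of bounded
width. For fibrations whose reducible fibers all have type $1$, the inequality
\eqref{eq:Nef} follows from the conjecture of \c{C}engel and Korkmaz \cite{CK}
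that the slope is always at least $2$; see Remark~\ref{Remark:TypeOne}.
\end{remark}

\section{A positivity criterion for relators}

We first set up the bookkeeping for signatures. (For monodromy factorizations
and for achiral Lefschetz fibrations see \cite[Chapter~8]{GS}.) Fix $g\ge3$.
Let $\mathcal{M}_g$ be the mapping class group of the closed surface
$\Sigma_g$, and let $t_c$ be the right handed Dehn twist along $c$. Products
are written in functional notation.

Let $\Gamma$ be the group with one generator $T_c$ for each isotopy class of
essential simple closed curves in $\Sigma_g$, and with the relations
\begin{equation}\label{eq:Hurwitz}
T_aT_bT_a^{-1}=T_{t_a(b)} ;
\end{equation}
cf.\ \cite{Gervais}. Sending $T_c$ to $t_c$ defines a surjection
$\Gamma\to\mathcal{M}_g$, $w\mapsto\bar w$, and \eqref{eq:Hurwitz} implies
\begin{equation}\label{eq:Conjugation}
wT_cw^{-1}=T_{\bar w(c)}\qquad\text{for all } w\in\Gamma .
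\end{equation}
Hence the kernel $Z$ of this surjection is central, and generators
corresponding to disjoint curves commute. We call the elements of $Z$
\emph{relators}. An element of $\Gamma$ is \emph{positive} if it is a
(possibly empty) product of generators $T_c$. By \eqref{eq:Conjugation}, a
conjugate of a positive element is positive. Counting, with signs, the
nonseparating curves and the separating curves of type $h$ gives homomorphisms
$n,s_h\colon\Gamma\to\mathbb{Z}$.

A word $w$ in the letters $T_c^{\pm1}$ with $\bar w=1$ determines an achiral
Lefschetz fibration $X(w)\to S^2$, which is a Lefschetz fibration if no
inverse letters occur. Similarly, if all the curves of a word $u$ lie in a
subsurface $S$ with nonempty boundary, then $u$ determines an achiral
Lefschetz fibration $Y(u)\to D^2$ with fiber $S$. The following is a version
of the signature of relations of Endo and Nagami.

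\begin{theorem}[\cite{EN, EG}]\label{Theorem:Signature}
The signature of $X(w)$ defines a homomorphism
$\sigma\colon Z\to\mathbb{Z}$. If two words $u,u'$ with curves in $S$
represent the same element of the mapping class group of $S$, then
\begin{equation}\label{eq:Substitution}
\sigma(u'u^{-1})=\sigma(Y(u'))-\sigma(Y(u)).
\end{equation}
\end{theorem}

\begin{proof}
We recall the argument. Replacing a subword $u$ of $w$ by $u'$ replaces the
submanifold $Y(u)\subset X(w)$ by $Y(u')$. By Novikov additivity, this changes
the signature by $\sigma(Y(u'))-\sigma(Y(u))$. When $S$ is an annulus, $u$ is
empty and $u'=T_c^{\pm1}T_c^{\mp1}$, both terms vanish. The substitution
$T_aT_b\leftrightarrow T_{t_a(b)}T_a$ is a Hurwitz move and does not change
$X(w)$. So the signature depends only on the class of $w$ in $Z$. It is
additive because the product of two relators corresponds to a fiber sum.
Comparing $u'u^{-1}$ with $uu^{-1}$ gives \eqref{eq:Substitution}.
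\end{proof}

Thus the formulas of the introduction define $\chi_f$ and $K_f^2$ as
homomorphisms on $Z$. Let $c_1,\dots,c_{2g+1}$ be a maximal chain of curves in
$\Sigma_g$, and let
\[
H=(T_{c_1}\cdots T_{c_{2g}}T_{c_{2g+1}}^2T_{c_{2g}}\cdots T_{c_1})^2
\]
be the hyperelliptic relator. It expresses $t_{c_1}^{-1}$, and hence by
conjugation the inverse of any nonseparating twist, as a product of right
handed nonseparating twists. Since nonseparating twists generate
$\mathcal{M}_g$, every mapping class is such a product. We will also use the
following result.

\begin{theorem}[\cite{Usher}]\label{Theorem:Usher}
A fiber sum of two Lefschetz fibrations over $S^2$ of genus at least $2$ is
minimal. \qed
\end{theorem}

We say that a relator is in \emph{standard form} if it is written as
\[
\rho=P\,U\,Q\,D^{-1},
\]
where
\begin{itemize}
\item[(a)] $U$ is positive,
\item[(b)] each of $P$, $Q$ and $D$ is a product of generators $T_c$ along
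  pairwise disjoint nonseparating curves, and
\item[(c)] the curves of $D$ are disjoint from those of $P$.
\end{itemize}
Parallel curves are allowed in (b). The \emph{excess} of this expression is
the integer $e(\rho)=n(P)+n(Q)-n(D)$. The next proposition says that the
inverse letters in any product of such relators can be removed at a fixed
cost, provided that the total excess is nonnegative.

\begin{proposition}\label{Proposition:Criterion}
Let $\rho_1,\dots,\rho_q$ be relators in standard form. There is a positive
relator $z$ with $s(z)=0$ such that
\[
z\,\rho_1^{m_1}\cdots\rho_q^{m_q}
\]
is positive for all integers $m_1,\dots,m_q\ge0$ with
$\sum_j m_je(\rho_j)\ge0$.
\end{proposition}

\begin{proof}
Let $\rho=PUQD^{-1}$ be in standard form and let $m\ge0$. Since $\rho$ is
central, we have $UQ=\rho P^{-1}D$. Since $D$ commutes with $P$, it follows
that $(UQ)^m=\rho^mP^{-m}D^m$. On the other hand $(UQ)^m=U_mQ^m$, where
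\[
U_m=U\,(QUQ^{-1})\cdots(Q^{m-1}UQ^{1-m})
\]
is positive. Therefore
\[
\rho^m=P^m\,U_m\,Q^m\,D^{-m}.
\]
By (b), the elements $P^m$, $Q^m$ and $D^{-m}$ are products of the powers
$T_c^{\pm m}$ of their letters. Applying this to each $\rho_j$, we get
\begin{equation}\label{eq:Powers}
\rho_1^{m_1}\cdots\rho_q^{m_q}
=V_0\,T_{a_1}^{e_1}\,V_1\,T_{a_2}^{e_2}\cdots T_{a_r}^{e_r}\,V_r ,
\end{equation}
where the $V_i$ are positive and
\[
e_1+\dots+e_r=\sum_j m_je(\rho_j).
\]
The exponents $e_i$ may be negative. The important point is that the
nonseparating curves $a_1,\dots,a_r$ do not depend on $m_1,\dots,m_q$.

Fix a nonseparating curve $a$. For each $i$ choose $\phi_i\in\mathcal{M}_g$
with $\phi_i(a)=a_i$. Choose also positive words $A_i$ and $B_i$ in
nonseparating curves with $\bar A_i=\phi_i$ and $\bar B_i=\phi_i^{-1}$. Then
$z_i=A_iB_i$ is a positive relator, and by \eqref{eq:Conjugation}
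\[
T_{a_i}^{e}\,z_i=(A_iT_a^{e}A_i^{-1})(A_iB_i)=A_i\,T_a^{e}\,B_i
\qquad\text{for every } e\in\mathbb{Z}.
\]
Let $z=z_1\cdots z_r$; it does not depend on the $m_j$. As the $z_i$ are
central, we can multiply \eqref{eq:Powers} by $z$ and place $z_i$ next to
$T_{a_i}^{e_i}$. This gives
\[
z\,\rho_1^{m_1}\cdots\rho_q^{m_q}
=W_0\,T_a^{e_1}\,W_1\,T_a^{e_2}\cdots T_a^{e_r}\,W_r
\]
with all $W_i$ positive. With $E_i=e_1+\dots+e_i$, the right hand side equals
\[
W_0\,(T_a^{E_1}W_1T_a^{-E_1})\cdots(T_a^{E_r}W_rT_a^{-E_r})\,T_a^{E_r}.
\]
Each bracket is positive, and $E_r\ge0$ by assumption.
\end{proof}

\begin{remark}
The ingredients of this proof have been used before. \c{C}engel and Korkmaz
\cite{CK} collect powers of a twist by Hurwitz moves and bring them into
position by twisted fiber sums; they double the fibration at each step.
Powers of a relation are treated in a similar way in \cite{BKM}. Cancelling
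the boundary twists of a relation against vanishing cycles is the basis of the
constructions in \cite{Hamada} and \cite{BH1}. Here all the powers are
collected at once, including the negative ones, and this is why the cost $z$
is bounded.
\end{remark}

\section{Lower bounds on $R(g)$}

We will apply Proposition~\ref{Proposition:Criterion} to lantern relations and
to the monodromy of the following elliptic surface.

\begin{theorem}[\cite{Beauville, MP}]\label{Theorem:Beauville}
There is a rational elliptic surface with singular fibers of types
$I_5,I_5,I_1,I_1$ which has five pairwise disjoint sections of
self-intersection $-1$. \qed
\end{theorem}

Concretely, the ten lines on the del Pezzo surface of degree $5$ split into
two pentagons. These span an anticanonical pencil with five base points, and
the sections are the exceptional curves of the blow-up at these points.

Let $p=4$ if $g=3$ and $p=5$ if $g\ge4$, so that $\mu_g=5+p/2$.

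\begin{proposition}\label{Proposition:Relators}
There are relators $\tau_k$ $(2\le k\le p)$ and $\eta_h$ $(0\le h\le g/2)$ in
standard form with the following invariants:
\[
\begin{array}{l|c|c|c}
 & \chi_f & K_f^2 & \text{excess}\\ \hline
\tau_k & 1 & k & 10-k\\
\eta_h & 0 & 1 & -2
\end{array}
\]
Moreover $s_h(\eta_h)=1$ for $h\ge1$, and all other values of
$s_1,\dots,s_{\lfloor g/2\rfloor}$ on these relators are zero.
\end{proposition}

\begin{proof}
We denote by $\Sigma_b^k$ the compact surface of genus $b$ with $k$ boundary
components. If $D$ is the product of the $k$ boundary twists of such a
surface, then $Y(D)$ is a disk bundle of Euler number $-k$, so that
$\sigma(Y(D))=-1$.

To construct $\tau_k$, remove neighborhoods of $k$ of the five sections from
the surface of Theorem~\ref{Theorem:Beauville}. Order the singular fibers so
that the two fibers of type $I_5$ come first and last. The monodromy is then a
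relation
\[
D=P\,U\,Q
\]
in the mapping class group of $\Sigma_1^k$. Here $D$ is the product of the
boundary twists, $U$ is a product of two twists, and each of $P$ and $Q$ is a
product of twists along five disjoint curves. All twelve vanishing cycles are
nonseparating in the closed torus, and hence in $\Sigma_1^k$.

Embed $\Sigma_1^k$ into $\Sigma_g$ so that its complement is
\begin{itemize}
\item $\Sigma_{g-k}^k$ if $k=2$ or $3$,
\item the union of an annulus and $\Sigma_{g-3}^2$ if $k=4$,
\item the union of an annulus and $\Sigma_{g-4}^3$ if $k=5$.
\end{itemize}
Each component of the complement has at least two boundary circles, so the
curves of $D$ are nonseparating in $\Sigma_g$. Thus $\tau_k=PUQD^{-1}$ is in
standard form, with
\[
e(\tau_k)=10-k,\qquad n(\tau_k)=12-k,\qquad s_h(\tau_k)=0.
\]
The manifold $Y(PUQ)$ is the complement of a neighborhood of a regular fiber
and $k$ sections in a rational elliptic surface. The surface has signature
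$-8$ and the neighborhood has signature $1-k$. So $\sigma(Y(PUQ))=k-9$, and
\eqref{eq:Substitution} gives $\sigma(\tau_k)=k-8$. Therefore
$\chi_f(\tau_k)=1$ and $K_f^2(\tau_k)=3(k-8)+2(12-k)=k$.

To construct $\eta_h$, consider the lantern relation
\[
t_{d_1}t_{d_2}t_{d_3}t_{d_4}=t_xt_yt_w
\]
on $\Sigma_0^4$, with the boundary circles labelled so that $y$ separates
$d_1,d_2$ from $d_3,d_4$. For $h=0$, embed $\Sigma_0^4$ into $\Sigma_g$ with
complement $\Sigma_{g-3}^4$; then all seven curves are nonseparating. For
$h\ge1$, glue $\Sigma_{h-1}^2$ to $d_1,d_2$ and $\Sigma_{g-h-1}^2$ to
$d_3,d_4$. Then $y$ is separating of type $h$. The curves $d_i$ are
nonseparating, and so are $x$ and $w$, since each of them has $d_1$ and $d_2$
on different sides in $\Sigma_0^4$. In both cases
\[
\eta_h=T_x\,T_y\,T_w\,(T_{d_1}T_{d_2}T_{d_3}T_{d_4})^{-1}
\]
is in standard form with $P=T_x$, $U=T_y$ and $Q=T_w$, so its excess is $-2$.
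The values of the homomorphisms $s_1,\dots,s_{\lfloor g/2\rfloor}$ are as
stated, and $(n+s)(\eta_h)=-1$. Since $Y(T_xT_yT_w)$ is a rational homology
ball \cite{EG}, we get $\sigma(\eta_h)=1$ from \eqref{eq:Substitution}.
Therefore $\chi_f(\eta_h)=0$ and $K_f^2(\eta_h)=1$.
\end{proof}

Both theorems of the introduction will follow from the next statement.

\begin{proposition}\label{Proposition:Cone}
There are integers $\chi_0,K_0$, depending only on $g$, with the following
property. Suppose that the integers $\chi$, $K$ and $s_h\ge0$ satisfy
\begin{equation}\label{eq:Cone}
2\chi+s\le K\le\mu_g\chi\qquad\text{and}\qquad K+s\le10\chi ,
\end{equation}
where $s=\sum_h s_h$. Then there is a genus-$g$ Lefschetz fibration over
$S^2$, with simply connected and minimal total space, which has $s_h$
reducible fibers of type $h$ for each $h$ and satisfies
\[
\chi_f=\chi_0+\chi,\qquad K_f^2=K_0+K .
\]
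\end{proposition}

\begin{proof}
Let $z$ be the relator given by Proposition~\ref{Proposition:Criterion} for
the collection of all $\tau_k$ and $\eta_h$. Put $\chi_0=\chi_f(zH^2)$ and
$K_0=K_f^2(zH^2)$. These are integers, because $X(zH^2)$ is almost complex.

The inequalities \eqref{eq:Cone} imply that $\chi\ge0$. They also imply that
\[
\kappa=\max\{2\chi,\ 2K-10\chi\}
\]
satisfies
\[
2\chi\le\kappa\le p\chi\qquad\text{and}\qquad\kappa\le K-s .
\]
Hence $\kappa$ is a sum of $\chi$ integers from $\{2,\dots,p\}$. Let $m_k$ be
the number of summands equal to $k$. Put $\ell_0=K-s-\kappa\ge0$ and
$\ell_h=s_h$ for $h\ge1$, and consider the relator
\[
W=z\,\prod_{k}\tau_k^{m_k}\,\prod_{h\ge0}\eta_h^{\ell_h}.
\]
By Proposition~\ref{Proposition:Relators}, the total excess is
\[
\sum_k m_k(10-k)-2\sum_{h\ge0}\ell_h
=(10\chi-\kappa)-2(K-\kappa)=\kappa-(2K-10\chi)\ge0 .
\]
So $W$ is positive by Proposition~\ref{Proposition:Criterion}. Write it as a
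product of generators, and consider the Lefschetz fibration
$X(WH^2)\to S^2$. It is relatively minimal, since all its vanishing cycles are
essential. As $\chi_f$, $K_f^2$ and $s_h$ are homomorphisms on $Z$, this
fibration has
\[
\chi_f=\chi_0+\sum_k m_k=\chi_0+\chi,\qquad
K_f^2=K_0+\kappa+\ell_0+s=K_0+K,
\]
and exactly $s_h$ reducible fibers of type $h$.

The fundamental group of the total space is a quotient of $\pi_1(\Sigma_g)$ in
which all vanishing cycles are trivial. These include $c_1,\dots,c_{2g}$, so
the total space is simply connected. It is the fiber sum of $X(WH)$ and
$X(H)$, so it is minimal by Theorem~\ref{Theorem:Usher}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Geography}]
Take $C=\max\{K_0-2\chi_0,\ 10\chi_0-K_0\}$. Since $\mu_g<10$ and $\chi_0>0$,
we also have $C\ge\mu_g\chi_0-K_0$. If $\chi$, $K$ and $s_h$ satisfy the
hypotheses of the theorem, then $\chi-\chi_0$, $K-K_0$ and $s_h$ satisfy
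\eqref{eq:Cone}, and Proposition~\ref{Proposition:Cone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theorem:Types}]
Let $n_0=12\chi_0-K_0$ and $C=2n_0+18$. Suppose that $s\le2n-C$, and put
$n'=n-n_0$. Then $s\le2n'-18$, and in particular $n'\ge9$. Define
\[
\chi=\Bigl\lceil\frac{n'+2s}{10}\Bigr\rceil,\qquad K=12\chi-n'-s .
\]
Since $n'+2s\le10\chi\le n'+2s+9$, we have
\begin{align*}
K-2\chi-s&=10\chi-n'-2s\ge0,\\
7\chi-K&=n'+s-5\chi\ge\tfrac12(n'-9)\ge0,\\
10\chi-K-s&=n'-2\chi\ge\tfrac15(4n'-2s-9)\ge0 .
\end{align*}
So \eqref{eq:Cone} holds. The fibration of
Proposition~\ref{Proposition:Cone} has the prescribed reducible fibers, and
the number of its irreducible singular fibers is
\[
12\chi_f-K_f^2-s=n_0+n'=n. \qedhere
\]
\end{proof}

\begin{remark}\label{Remark:TypeOne}
A reducible fiber of type $1$ can be replaced by twelve irreducible ones using
the $2$-chain relation. By the computation made for $\tau_k$, now with $k=1$,
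this increases both $\chi_f$ and $K_f^2$ by $1$. Suppose that $s=s_1$, and
replace all reducible fibers in this way. The new fibration has slope
$(K_f^2+s)/(\chi_f+s)$, which is at least $2$ exactly when \eqref{eq:Nef}
holds. Consequently, a fibration with $s=s_1>2n$ would disprove the conjecture
of \cite{CK}.
\end{remark}

Finally we turn to the applications.

\begin{proof}[Proof of Corollary~\ref{Corollary:R}]
The lower bound in (1) follows from Theorem~\ref{Theorem:Types}, and the upper
bound was recalled in the introduction.

For (2), we apply Proposition~\ref{Proposition:Cone} to two families with
$m\to\infty$. The choice $\chi=m$, $K=2m$, $s=0$ gives $n=n_0+10m$, and hence
$a\ge10b_0$. The choice $\chi=m$, $K=6m$, $s=s_h=4m$ gives $n=n_0+2m$, and
hence $a\ge2b_0+4b_h$. Let $t$ be the largest of the numbers $b_0$ and $b_h/2$
$(h\ge1)$. The two bounds together say that $a\ge8t+2b_0$. Now
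\begin{align*}
a\chi_f-b_0n-\sum_h b_hs_h
={}&t\,(10\chi_f-n-2s)+(t-b_0)(n-2\chi_f)\\
&+(a-8t-2b_0)\chi_f+\sum_h(2t-b_h)s_h ,
\end{align*}
and all the coefficients on the right are nonnegative.

For (3), replace $\gamma$ by a multiple so that $\chi=\lambda(\gamma)$,
$n=\delta_0(\gamma)$ and $s_h=\delta_h(\gamma)$ are integers, and put
$K=12\chi-n-s$. A nonzero nef class is positive on the interior of the cone of
curves. Applying this to $\lambda$ and to the class of \cite{GKM} gives
$\chi>0$ and $2\chi+s<K$. The remaining assumptions say that $K+s<10\chi$ and
$K<\mu_g\chi$. So a large multiple of $(\chi,K,s_h)$ satisfies the hypotheses
of Theorem~\ref{Theorem:Geography}. Since
$\lambda,\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$ span
$H^2(\overline{M}_g;\mathbb{Q})$ \cite{ArbCor}, the resulting fibration
represents the same multiple of $\gamma$.
\end{proof}

\begin{thebibliography}{99}

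\bibitem{AC} T.~Altun\"oz and A.~\c{C}engel, \emph{Constructing Lefschetz
  fibrations with arbitrary slope}, arXiv:2512.03714.

\bibitem{ArbCor} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology
  groups of moduli spaces of curves via algebraic geometry}, Publ. Math.
  IH\'ES \textbf{88} (1998), 97--127.

\bibitem{BH1} R.~\.I.~Baykur and N.~Hamada, \emph{Lefschetz fibrations with
  arbitrary signature}, J. Eur. Math. Soc. \textbf{26} (2024).

\bibitem{BH2} R.~\.I.~Baykur and N.~Hamada, \emph{Sections, pseudosections,
  and multisections of Lefschetz fibrations}, arXiv:2610.01776.

\bibitem{BKM} R.~\.I.~Baykur, M.~Korkmaz and N.~Monden, \emph{Sections of
  surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc.
  \textbf{365} (2013), 5999--6016.

\bibitem{Beauville} A.~Beauville, \emph{Les familles stables de courbes
  elliptiques sur $\mathbb{P}^1$ admettant quatre fibres singuli\`eres},
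  C. R. Acad. Sci. Paris S\'er. I \textbf{294} (1982), 657--660.

\bibitem{BK} V.~Braungardt and D.~Kotschick, \emph{Clustering of critical
  points in Lefschetz fibrations and the symplectic Szpiro inequality},
  Trans. Amer. Math. Soc. \textbf{355} (2003), 3217--3226.

\bibitem{CK} A.~\c{C}engel and M.~Korkmaz, \emph{Low-slope Lefschetz
  fibrations}, arXiv:2012.07685.

\bibitem{Endo} H.~Endo, \emph{Meyer's signature cocycle and hyperelliptic
  fibrations}, Math. Ann. \textbf{316} (2000), 237--257.

\bibitem{EG} H.~Endo and Y.~Z.~Gurtas, \emph{Lantern relations and rational
  blowdowns}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1131--1142.

\bibitem{EN} H.~Endo and S.~Nagami, \emph{Signature of relations in mapping
  class groups and non-holomorphic Lefschetz fibrations}, Trans. Amer. Math.
  Soc. \textbf{357} (2005), 3179--3199.

\bibitem{Gervais} S.~Gervais, \emph{Presentation and central extensions of
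  mapping class groups}, Trans. Amer. Math. Soc. \textbf{348} (1996),
  3097--3132.

\bibitem{GKM} A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the ample cone
  of $\overline{M}_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby
  calculus}, Grad. Stud. Math., vol.~20, Amer. Math. Soc., 1999.

\bibitem{Gurtas} Y.~Z.~Gurtas, \emph{On the slope of hyperelliptic Lefschetz
  fibrations and the number of separating vanishing cycles}, arXiv:0810.1088.

\bibitem{Hamada} N.~Hamada, \emph{Upper bounds for the minimal number of
  singular fibers in a Lefschetz fibration over the torus}, Michigan Math. J.
  \textbf{63} (2014), 275--291.

\bibitem{MP} R.~Miranda and U.~Persson, \emph{On extremal rational elliptic
  surfaces}, Math. Z. \textbf{193} (1986), 537--558.

\bibitem{Monden} N.~Monden, \emph{Lefschetz fibrations with small slope},
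  Pacific J. Math. \textbf{267} (2014), 243--256.

\bibitem{Moriwaki} A.~Moriwaki, \emph{Relative Bogomolov's inequality and the
  cone of positive divisors on the moduli space of stable curves}, J. Amer.
  Math. Soc. \textbf{11} (1998), 569--600.

\bibitem{Ozbagci} B.~Ozbagci, \emph{Signatures of Lefschetz fibrations},
  Pacific J. Math. \textbf{202} (2002), 99--118.

\bibitem{Smith} I.~Smith, \emph{Lefschetz fibrations and the Hodge bundle},
  Geom. Topol. \textbf{3} (1999), 211--233.

\bibitem{Stipsicz} A.~I.~Stipsicz, \emph{On the number of vanishing cycles in
  Lefschetz fibrations}, Math. Res. Lett. \textbf{6} (1999), 449--456.

\bibitem{Usher} M.~Usher, \emph{Minimality and symplectic sums}, Int. Math.
  Res. Not. (2006), Art. ID 49857.

\end{thebibliography}

\end{document}
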